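# Optimal Rankin–Selberg norm relations from pairs of $p$-adic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groutides proved Loeffler's conjecture that, for any integral test data, the local factors in the tame norm relations of the Rankin–Selberg Euler system lie in the ideal generated by $p-1$ and the Euler factor. We give a short elementary proof, based on the relative position of two balls in $\mathbb Q_p$. The proof works over $\mathbb Z$, determines the set of local factors exactly, and does not require the Schwartz functions to vanish at the origin.

## 1. Introduction

### 1.1. The local theorem

Fix a prime $p$ and a subring $R\subseteq\mathbb C$. Let $H=\mathrm{GL}_2(\mathbb Q_p)$, with the Haar measure giving $H^\circ=\mathrm{GL}_2(\mathbb Z_p)$ volume $1$. Embed $H$ diagonally in $G=H\times H$, and put
$$K=H^\circ\times H^\circ,\qquad K^1=\{(k_1,k_2)\in K:\det k_2\equiv1 \bmod p\}.$$
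Let $V=\mathbb Q_p^2$, written as row vectors. Let $\mathcal S(V,R)$ be the module of locally constant, compactly supported functions $V\to R$, with the action $(h\phi)(v)=\phi(vh)$.

For $U\in\{K,K^1\}$, the space of *test data* is the space of coinvariants
$$\mathcal I(U)=\big(\mathcal S(V,\mathbb C)\otimes\mathbb C[G/U]\big)_H .$$
We write $[gU]$ for the characteristic function of $gU$. Following [LSZ2, §3.2], a tensor $\phi\otimes[gU]$ is *$R$-integral* if $\phi$ takes values in
$$\operatorname{vol}\big(\operatorname{Stab}_H(\phi)\cap gUg^{-1}\big)^{-1}R .$$
Let $\mathcal I(U,R)\subseteq\mathcal I(U)$ be the $R$-span of these tensors. The trace $\operatorname{Tr}:\mathcal I(K^1)\to\mathcal I(K)$ sends $\phi\otimes[gK^1]$ to $\phi\otimes[gK]$.

The Hecke algebra $\mathcal H_R=R[K\backslash G/K]$ acts on functions on $G/K$, and hence on $\mathcal I(K)$, by
$$(\theta\xi)(g)=\sum_{\gamma\in G/K}\theta(\gamma)\xi(g\gamma).$$
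Put $\theta'(g)=\theta(g^{-1})$, so that $\theta\cdot[K]=\theta'$. Let $S_i$ and $T_i$ be the double cosets of $\operatorname{diag}(p,p)$ and $\operatorname{diag}(p,1)$ in the $i$-th factor, and put $s_i=S_i'$, $t_i=T_i'$. Classically [Shi, Ch. 3], $\mathcal H_R$ is the polynomial ring
$$\mathcal H_R=A[t_1,t_2],\qquad A=R[s_1^{\pm1},s_2^{\pm1}].$$

Let $\mathcal P(X)$ be the polynomial whose value at $X=p^{-s}$ acts on the spherical vector of an unramified $\pi_1\boxtimes\pi_2$ by $L(\pi_1\times\pi_2,s)^{-1}$. With $\sigma=s_1s_2$, we have
$$\mathcal P'(X)=1-\frac{t_1t_2}{p}X+\Big(\frac{s_1t_2^2+s_2t_1^2}{p}-2\sigma\Big)X^2-\frac{\sigma t_1t_2}{p}X^3+\sigma^2X^4. \tag{1}$$
Put $d_1=t_1-s_1t_2$ and $d_2=t_2-s_2t_1$. Expanding $d_1d_2$ gives
$$Q:=p\,\mathcal P'(1)=p(1-\sigma)^2-d_1d_2\ \in\mathcal H_{\mathbb Z}. \tag{2}$$

Finally, let $v_0=(0,1)$, $\eta=\left(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix}\right)$ and $n_p=p(p-1)^2(p+1)$. As in [G1], define
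$$\delta_0=\mathbf 1_{\mathbb Z_p^2}\otimes[K],\qquad \delta_1=n_p\,\mathbf 1_{v_0+p^2\mathbb Z_p^2}\otimes\big([K^1]-[(1,\eta)K^1]\big).$$

**Theorem 1.** *For every prime $p$ and every subring $R\subseteq\mathbb C$:*

*(a) $\mathcal I(K,R)$ is a free $\mathcal H_R$-module with basis $\delta_0$.*

*(b) $\operatorname{Tr}\mathcal I(K^1,R)=(p-1,\,Q)\cdot\delta_0$, where $(p-1,Q)$ denotes the ideal of $\mathcal H_R$.*

*(c) $p\delta_1\in\mathcal I(K^1,\mathbb Z)$, and $\operatorname{Tr}\delta_1=\mathcal P'(1)\,\delta_0$.*

By (a), each $\delta\in\mathcal I(K)$ equals $\mathcal P_\delta\,\delta_0$ for a unique Hecke operator $\mathcal P_\delta$, its *local factor*. If $1/p\in R$, the ideal in (b) is $(p-1,\mathcal P'(1))$.

In §5 we deduce both main theorems of [G1]: the optimality of the motivic norm relations (Theorem A) and the integrality of Rankin–Selberg periods (Theorem B).

### 1.2. Previous results

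Lei, Loeffler and Zerbes constructed the Euler system [LLZ]. The formalism of test data, and the proof of norm relations by zeta integrals, are due to Loeffler, Skinner and Zerbes [LSZ1, LSZ2]; see also Grossi [Gr].

The best previous result is due to Groutides [G1, Theorem 5.1.1 and §5.2]. For $R=\mathbb Z[1/p]$ he proves (a) and (c). He also proves the inclusion $\subseteq$ in (b) when the Schwartz functions vanish at the origin, and for general Schwartz functions after inverting $1-\sigma$. His proof combines:

- Sakellaridis's cyclicity theorem for spherical varieties [Sa];
- a family of zeta integrals on the mirabolic quotient, evaluated on every double coset by Shintani's formula;
- a density argument in the spectrum of the Hecke algebra;
- a structure theorem for a localized Hecke module;
- a further zeta integral for (c).

The method is adapted to Asai representations in [G2], and ramified periods are studied in [G3]. Cai, Fan and Lai [CFL] and Shah [Sh] give general methods for producing test data with a prescribed local factor. These address existence, whereas optimality is a statement about all test data. I know of no proof of optimality by a method other than that of [G1].

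### 1.3. What is new

The main contribution is the proof in §§2–4, which uses none of the five ingredients above and no representation theory of $G$. The data vanishing at the origin turn out to form a free module of rank one over a polynomial ring $A[x_1,x_2]$. Multiples of the Euler factor correspond to multiples of $p-x_1x_2$. Traces correspond, modulo $p-1$, to multiples of $1-x_1x_2$. These two polynomials differ by $p-1$.

The result is also stronger. We invert neither $p$ nor $1-\sigma$, and (b) is an equality. As a consequence, the abelian $L$-factors in the period theorem of [G1] can always be omitted.

Several ideas come from earlier work. Viewing integral data as integer-valued invariant functions appears in [G1], [LS] and [CFL]. The use of the mirabolic subgroup, and the divisibility of traces by $p-1$ on torus orbits, are in [G1]. Finkelberg, Ginzburg and Travkin [FGT] study invariant functions of two lattices and a vector over $\mathbb F_q((t))$, and the freeness of their mirabolic Hall bimodule is a close relative of (a). Splitting a Hecke operator along an end of the tree is classical; see [B] for a general form and its use in norm relations. No result of these papers is used in the proof of Theorem 1.

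## 2. Test data as functions

Let $H$ act on $V\times G/U$ by $h(v,z)=(vh^{-1},hz)$. Let $M(U)$ be the module of $H$-invariant functions $F:V\times G/U\to R$ such that $F(\cdot,z)\in\mathcal S(V,R)$ for all $z$, and $F(\cdot,z)=0$ for $z$ outside finitely many $H$-orbits.

**Lemma 2.** *The averaging map*
$$\phi\otimes\xi\longmapsto\Big((v,z)\mapsto\int_H\phi(vh)\,\xi(h^{-1}z)\,dh\Big)$$
*is an isomorphism $\mathcal I(U,R)\to M(U)$. It commutes with Hecke operators, and it turns $\operatorname{Tr}$ into summation over the fibres of $G/K^1\to G/K$.*

*Proof.* Let $z=gU$ run over representatives of $H\backslash G/U$. The stabilizer $H_z=H\cap gUg^{-1}$ is compact and open, and
$$\mathcal I(U)=\bigoplus_z\mathcal S(V,\mathbb C)_{H_z},\qquad M(U)=\bigoplus_z\mathcal S(V,R)^{H_z}.$$
On the summand indexed by $z$, the map is $\phi\mapsto\int_{H_z}h\phi\,dh$. Averaging over a compact group identifies coinvariants with invariants, so the map is bijective for $R=\mathbb C$.

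Suppose $\phi\otimes[z]$ is $R$-integral, and put $J=\operatorname{Stab}_H(\phi)\cap H_z$. The average is $\operatorname{vol}(J)\sum_{h\in H_z/J}h\phi$, which is $R$-valued. Conversely, $\psi\in\mathcal S(V,R)^{H_z}$ is the image of the $R$-integral tensor $\operatorname{vol}(H_z)^{-1}\psi\otimes[z]$.

The last assertions hold because left and right translations commute. ∎

Identify $H/H^\circ$ with the set of lattices in $V$ by $g\mapsto\mathbb Z_p^2g^{-1}$. Then $M:=M(K)$ consists of invariant functions of triples $(v,L_1,L_2)$, and
$$(s_1F)(v,L_1,L_2)=F(v,pL_1,L_2),\qquad (t_1F)(v,L_1,L_2)=\sum_{\substack{L\subset L_1\\ [L_1:L]=p}}F(v,L,L_2).$$
The operators $s_2,t_2$ act in the same way on $L_2$. The datum $\delta_0$ becomes the characteristic function $F_0$ of the set of triples with $v\in L_1=L_2$.

Let $M^0\subset M$ be the submodule of functions vanishing at $v=0$.

**Lemma 3.** *For each $F\in M$ there is $\theta\in\mathcal H_R$ with $F-\theta F_0\in M^0$. If $F(0,\cdot)$ takes values in $(p-1)R$, we may take $\theta\in(p-1)\mathcal H_R$.*

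*Proof.* Define $\theta$ in the Hecke algebra of the first factor by $\theta(g^{-1})=F(0,(g,1)K)$. Then $(\theta F_0)(0,(g,1)K)=\theta(g^{-1})$. Every $H$-orbit in $G/K$ contains a point $(g,1)K$, so $F$ and $\theta F_0$ agree at $v=0$. ∎

## 3. Pairs of balls

### 3.1. A model for $M^0$

The orbits of $H_z$ on $V\smallsetminus\{0\}$ are compact and open. Hence $M^0$ consists of the invariant functions supported on finitely many orbits of triples with $v\ne0$.

Any nonzero $v$ can be moved to $v_0$. The stabilizer of $v_0$ is the group $\mathrm{Aff}$ of matrices $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$, which acts on $\mathbb Q_p$ by $u\mapsto\alpha u+\beta$.

A lattice in which $v_0$ is primitive has the form $\mathbb Z_p^2g^{-1}$, with $g\in\mathrm{Aff}$ unique modulo $\mathrm{Aff}\cap H^\circ$. These lattices therefore correspond, $\mathrm{Aff}$-equivariantly, to balls in $\mathbb Q_p$:
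$$B=\beta+\alpha\mathbb Z_p\quad\longleftrightarrow\quad L_B=\langle w,v_0\rangle,\qquad w=\alpha^{-1}(1,-\beta).$$
Every lattice is uniquely of the form $p^{-r}L_B$ with $r\in\mathbb Z$.

The ball $B$ has one *parent* $B^+=\beta+p^{-1}\alpha\mathbb Z_p$ and $p$ *children* $C_j=\beta+j\alpha+p\alpha\mathbb Z_p$, for $0\le j<p$. The sublattices of index $p$ in $L_B$ are
$$\langle pw,v_0\rangle=L_{B^+}\qquad\text{and}\qquad\langle w-jv_0,\,pv_0\rangle=pL_{C_j}. \tag{3}$$

Encode $F\in M^0$ by the function
$$f(B_1,B_2)=\sum_{r_1,r_2\in\mathbb Z}F\big(v_0,\,p^{-r_1}L_{B_1},\,p^{-r_2}L_{B_2}\big)\,s_1^{r_1}s_2^{r_2}\in A.$$
This identifies $M^0$, as an $A$-module, with the $A$-valued, $\mathrm{Aff}$-invariant functions on pairs of balls that are supported on finitely many orbits.

Define $A$-linear operators on $M^0$ by
$$(x_1f)(B_1,B_2)=f(B_1^+,B_2),\qquad (y_1f)(B_1,B_2)=\sum_{C^+=B_1}f(C,B_2).$$
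Define $x_2,y_2$ in the same way using $B_2$. Operators with different indices commute. Let $E$ be the characteristic function of $\{B_1=B_2\}$. Then
$$t_i=x_i+s_iy_i,\qquad y_ix_i=p,\qquad y_1E=x_2E,\qquad y_2E=x_1E. \tag{4}$$
The first identity is (3). The second says that a ball has $p$ children. Both sides of the third are the characteristic function of $\{B_1=B_2^+\}$, and the fourth is symmetric. The first two identities give
$$t_ix_i=x_i^2+ps_i. \tag{5}$$

### 3.2. Orbits

Say that $(B_1,B_2)$ has *type* $(a,b)$ if the smallest ball containing both is the $a$-th ancestor of $B_1$ and the $b$-th ancestor of $B_2$. There are two cases.

- If $ab=0$, the balls are *nested*. An affine map carries them to $(p^a\mathbb Z_p,\ p^b\mathbb Z_p)$.
- If $a,b\ge1$, the balls are *disjoint*. The affine map sending a point of $B_1$ to $0$ and a point of $B_2$ to $1$ carries them to $(p^a\mathbb Z_p,\ 1+p^b\mathbb Z_p)$.

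So the types classify the orbits, and their characteristic functions $e_{a,b}$ form an $A$-basis of $M^0$. We call a triple with $v\ne0$ nested or disjoint according to its pair of balls.

The function $x_1^ax_2^bE$ equals $1$ if the $a$-th ancestor of $B_1$ is the $b$-th ancestor of $B_2$, and $0$ otherwise. Therefore
$$x_1^ax_2^bE=\sum_{j=0}^{\min(a,b)}e_{a-j,\,b-j}.$$
It follows that **the elements $x_1^ax_2^bE$, for $a,b\geq 0$, form an $A$-basis of $M^0$**, and that
$$e_{a+1,b+1}=x_1^ax_2^b\,(x_1x_2-1)E. \tag{6}$$

### 3.3. The Euler factor

**Lemma 4.** *We have*
$$(1-\sigma)F_0=E,\qquad d_iF_0=x_iE,\qquad QF_0=(p-x_1x_2)E.$$

*Proof.* The function $F_0-\sigma F_0$ is the characteristic function of the triples with $L_1=L_2$ and $v\in L_1\smallsetminus pL_1$. This is $E$.

By (4), $t_1E=(x_1+s_1x_2)E$ and $t_2E=(x_2+s_2x_1)E$. Hence $d_iE=(1-\sigma)x_iE$, that is,
$$(1-\sigma)(d_iF_0-x_iE)=0.$$
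The operator $1-\sigma$ is injective on $M$. Indeed $(\sigma F)(v,z)=F(p^{-1}v,z)$, and a Schwartz function invariant under scaling by $p$ is zero. This proves the second identity.

Using (5), we get
$$d_2d_1F_0=(t_2-s_2t_1)x_1E=x_1(x_2+s_2x_1)E-s_2(x_1^2+ps_1)E=(x_1x_2-p\sigma)E.$$
By (2), $QF_0=p(1-\sigma)E-(x_1x_2-p\sigma)E=(p-x_1x_2)E$. ∎

## 4. Proof of Theorem 1

We work in $M$ and $M(K^1)$, using Lemma 2.

### Part (a)

Let $\mathcal H_{\le n}\subset A[t_1,t_2]$ consist of the polynomials of total degree at most $n$. We claim that
$$x_1^ax_2^bE\in\mathcal H_{\le a+b}\,F_0 .$$
For $a,b\le1$ this follows from Lemma 4, since $Q$ has degree $2$. The general case follows by induction from (5), in the form $x_i^2=t_ix_i-ps_i$.

Thus $M^0\subseteq\mathcal H_RF_0$, and Lemma 3 gives $M=\mathcal H_RF_0$.

The module $\mathcal H_{\le n}$ is free of rank $\binom{n+2}2$ over the domain $A$. Its image under $\theta\mapsto\theta F_0$ contains the $\binom{n+2}2$ linearly independent elements $x_1^ax_2^bE$ with $a+b\le n$. So this map is injective on every $\mathcal H_{\le n}$, and hence on $\mathcal H_R$. ∎

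### Part (b)

Let $N\subset M^0$ be the $A$-span of the $e_{a,b}$ with $a,b\ge1$. It consists of the functions in $M^0$ supported on disjoint triples. We show that both sides of (b) equal $(p-1)M+N$.

**The ideal.** Put $W=QF_0=(p-x_1x_2)E$. By (4),
$$y_1W=p\,y_1E-p\,x_2E=0,$$
and likewise $y_2W=0$. Together with (5), this gives
$$t_1\,x_1^ax_2^bW=\begin{cases}x_1x_2^bW,&a=0,\\ (x_1^{a+1}+ps_1x_1^{a-1})\,x_2^bW,&a\ge1,\end{cases}$$
and the symmetric formula for $t_2$. So $t_1^at_2^bW=(x_1^ax_2^b+\text{terms of lower degree})W$. Hence $\mathcal H_RW$ is the $A$-span of the elements $x_1^ax_2^bW$. By (6),
$$x_1^ax_2^bW=(p-1)\,x_1^ax_2^bE-e_{a+1,b+1}. \tag{7}$$
Using (a), we conclude that
$$(p-1,Q)F_0=(p-1)M+\mathcal H_RW=(p-1)M+N.$$

**The traces.** The fibre of $G/K^1$ over $z=gK$ consists of the $p-1$ points $gkK^1$, indexed by $\det k_2\in\mathbb F_p^\times$. An element $h\in H_z$ multiplies this index by $\det h$.

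Suppose that $v=0$, or that $(v,z)$ is nested. Then $V$ has a basis in which both lattices are diagonal and $v$ is a multiple of the second basis vector. For $v=0$ this is the elementary divisor theorem. For nested triples it follows from the representative $(p^a\mathbb Z_p,p^b\mathbb Z_p)$. In this basis the matrices $\operatorname{diag}(\alpha,1)$, with $\alpha\in\mathbb Z_p^\times$, fix $(v,z)$ and permute the fibre transitively. So every $F\in M(K^1)$ is constant on that fibre, and
$$(\operatorname{Tr}F)(v,z)\in(p-1)R.$$

By Lemma 3, we can subtract an element of $(p-1)M$ from $\operatorname{Tr}F$ to obtain an element of $M^0$. Its values on nested triples still lie in $(p-1)R$. Hence $\operatorname{Tr}F\in(p-1)M+N$.

Conversely, the pullback of $F\in M$ to $V\times G/K^1$ has trace $(p-1)F$. Next let $(v,z)$ be disjoint. An affine map $u\mapsto\alpha u+\beta$ preserving $p^a\mathbb Z_p$ and $1+p^b\mathbb Z_p$, with $a,b\ge1$, has $\alpha\equiv1\bmod p$. So the stabilizer of $(v,z)$ acts trivially on the fibre over $z$. For any $\tilde z$ in that fibre, the characteristic function of the orbit of $(v,\tilde z)$ therefore has as its trace the characteristic function of the orbit of $(v,z)$. These functions span $N$ over $R$.

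Thus $\operatorname{Tr}M(K^1)=(p-1)M+N$. ∎

### Part (c)

Let $\phi=\mathbf 1_{v_0+p^2\mathbb Z_p^2}$. Its stabilizer in $H^\circ$ is $J=\{h\in H^\circ:v_0h\equiv v_0\bmod p^2\}$, which has index $p^4-p^2$. The subgroup $J^1=\{h\in J:\det h\equiv1\bmod p\}$ has index $p-1$ in $J$. So
$$\operatorname{vol}(J^1)=\frac1{pn_p},\qquad\operatorname{vol}(J)=\frac{p-1}{pn_p}.$$
For $h=(h_{ij})\in J$, the matrix
$$\eta^{-1}h\eta=\begin{pmatrix}h_{11}-h_{21}/p&\ h_{12}+(h_{11}-h_{22})/p-h_{21}/p^2\\ h_{21}&h_{22}+h_{21}/p\end{pmatrix}$$
lies in $H^\circ$ exactly when $h\in J^1$. Therefore $\operatorname{Stab}_H(\phi)\cap gK^1g^{-1}=J^1$ for both $g=1$ and $g=(1,\eta)$. This shows that $p\delta_1\in\mathcal I(K^1,\mathbb Z)$.

Let $z$ be $K$ or $(1,\eta)K$. The group $J^1$ fixes $z$ and acts transitively on the support of $\phi$. So the average of $\phi\otimes[z]$ is supported on the orbit of $(v_0,z)$, where its value is $\operatorname{vol}(J\cap H_z)$.

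- For $z=K$, this value is $\operatorname{vol}(J)$, and the balls are $(\mathbb Z_p,\mathbb Z_p)$, of type $(0,0)$.
- For $z=(1,\eta)K$, it is $\operatorname{vol}(J^1)$, and the balls are $(\mathbb Z_p,\ p^{-1}+\mathbb Z_p)$, of type $(1,1)$.

Hence $\operatorname{Tr}(p\delta_1)$ corresponds to $(p-1)E-e_{1,1}$. By (7), this is $QF_0=p\,\mathcal P'(1)F_0$. ∎

## 5. The global theorems

We now add a subscript $p$ to the local objects.

### 5.1. Norm relations

We first recall the definition of the classes. Let $\mathbf G=\mathrm{GL}_2\times\mathrm{GL}_2$, and let $Y(U)$ be its Shimura variety of level $U$. Fix:

- a finite set of primes $\Sigma$ containing $2$;
- a compact open subgroup $K_\Sigma\subset\mathbf G(\mathbb Q_\Sigma)$;
- an integral datum $\delta_\Sigma$ of level $K_\Sigma$ whose Schwartz functions vanish at the origin;
- an integer $c>1$ prime to $6\Sigma$.

Let $\underline\delta=(\delta_p)_{p\notin\Sigma}$ be any family with $\delta_p\in\mathcal I(K^1_p,\mathbb Z[1/p])$. For squarefree $n$ prime to $c\Sigma$, put
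$$K[n]=K_\Sigma\prod_{p\mid n}K_p^1\prod_{p\nmid n,\ p\notin\Sigma}K_p,\qquad \delta[n]=\delta_\Sigma\otimes\bigotimes_{p\mid n}\delta_p\otimes\bigotimes_{p\nmid n,\ p\notin\Sigma}\delta_{0,p}.$$

The definition uses two standard constructions; see [LSZ1, §8.2], [LSZ2, §§8–9] and [Gr, §6]. We follow the conventions of [G1, §5.2]. Neither construction involves integrality or Euler factors.

**(i)** Pushing forward Siegel units along translates of the diagonal modular curve gives the Rankin–Eisenstein map
$$\mathcal{RE}:\mathcal S_0(\mathbb A_f^2,\mathbb Q)\otimes C_c^\infty(\mathbf G(\mathbb A_f),\mathbb Q)\longrightarrow\varinjlim_UH^3_{\rm mot}(Y(U),\mathbb Q(2)).$$
Here $\mathcal S_0$ denotes Schwartz functions vanishing at the origin. The map is $\mathrm{GL}_2(\mathbb A_f)$-invariant and $\mathbf G(\mathbb A_f)$-equivariant. The $U$-invariants of the target are the cohomology of $Y(U)$. Pushforward along $\mathrm{pr}:Y(K[np])\to Y(K[n])$ is $\sum_{\gamma\in K_p/K_p^1}\gamma$.

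**(ii)** The map $g\mapsto(g,\det g_2)$ induces open and closed embeddings
$$i_n:Y(K[n])\to Y(K[1])\times_{\mathbb Q}\mathbb Q(\mu_n),$$
compatible with the projections as $n$ varies. For $p\nmid n$ outside $\Sigma$, the reciprocity law gives $i_{n*}\circ\theta=\theta^{\rm cycl}\circ i_{n*}$. Here $\theta\mapsto\theta^{\rm cycl}$ is the ring homomorphism that fixes $S_1,T_1$ and sends
$$S_2\mapsto S_2\,\mathrm{Frob}_p^2,\qquad T_2\mapsto T_2\,\mathrm{Frob}_p,$$
with $\mathrm{Frob}_p$ the arithmetic Frobenius.

The classes are
$${}_c\Xi_n(\underline\delta)=\Big(c^2-\prod_{q\mid c}\big(S_{q,1}S_{q,2}\mathrm{Frob}_q^2\big)^{v_q(c)}\Big)\,i_{n*}\mathcal{RE}(\delta[n])\ \in H^3_{\rm mot}\big(Y(K[1])\times_{\mathbb Q}\mathbb Q(\mu_n),\mathbb Q(2)\big).$$

**Theorem A.** *Let $p$ be prime, and let $np$ be squarefree and prime to $c\Sigma$. For every family $\underline\delta$ as above,*
$$\operatorname{norm}^{\mathbb Q(\mu_{np})}_{\mathbb Q(\mu_n)}\big({}_c\Xi_{np}(\underline\delta)\big)=\mathcal P^{\rm cycl}_{\operatorname{Tr}\delta_p}\cdot{}_c\Xi_n(\underline\delta),$$
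*and*
$$\mathcal P^{\rm cycl}_{\operatorname{Tr}\delta_p}\in\big(p-1,\ \mathcal P_p'(\mathrm{Frob}_p^{-1})\big)\subseteq\mathcal H_{p,\mathbb Z[1/p]}\big[\operatorname{Gal}(\mathbb Q(\mu_n)/\mathbb Q)\big].$$
*For the integral datum $\delta_p=\delta_{1,p}$, the factor is exactly $\mathcal P'_p(\mathrm{Frob}_p^{-1})$.*

*Proof.* The data $\delta[n]$ and $\delta[np]$ agree away from $p$. Fix these components. By (i), $\mathcal{RE}$ becomes a linear map $\rho$ on rational test data at $p$ that commutes with Hecke operators and traces. Coinvariants commute with extension of scalars, so Theorem 1 with $R=\mathbb Z[1/p]$ applies to these data. It gives
$$\mathrm{pr}_*\mathcal{RE}(\delta[np])=\rho(\operatorname{Tr}\delta_p)=\mathcal P_{\operatorname{Tr}\delta_p}\,\rho(\delta_{0,p})=\mathcal P_{\operatorname{Tr}\delta_p}\,\mathcal{RE}(\delta[n]).$$
It also gives $\mathcal P_{\operatorname{Tr}\delta_p}\in(p-1,\mathcal P_p'(1))$ and $\mathcal P_{\operatorname{Tr}\delta_{1,p}}=\mathcal P_p'(1)$.

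Apply $i_{n*}$ and use (ii). Then apply the factor depending on $c$, which commutes with norms and with the operators at $p$.

It remains to identify $\mathcal P_p'(1)^{\rm cycl}$. Give $t_2$ weight $1$, $s_2$ weight $2$, and $s_1,t_1$ weight $0$. The coefficient of $X^j$ in (1) is homogeneous of weight $j$. Hence $\mathcal P_p'(1)^{\rm cycl}=\mathcal P_p'(\mathrm{Frob}_p^{-1})$. ∎

This is the main theorem of [G1]. Only the equivariance of $\mathcal{RE}$ was used, so the argument also applies to its versions with non-trivial coefficients.

### 5.2. Periods

Let $f_1,f_2$ be normalized cuspidal eigenforms of even weights $k_i$, levels $N_i$ and characters $\epsilon_i$. Let $\Sigma$ now be a finite set of places containing $\infty$ and the primes dividing $N_1N_2$. Let $\Pi=\pi_{f_1}^\Sigma\boxtimes\pi_{f_2}^\Sigma$, in the unitary normalization, with spherical vector $w^\circ$. Its Hecke eigensystem $\Theta_p$ at $p\notin\Sigma$ is
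$$\Theta_p(T_i)=p^{1-k_i/2}a_p(f_i),\qquad\Theta_p(S_i)=\epsilon_i(p).$$
The Rankin–Selberg period $\mathcal Z$ is the $\mathrm{GL}_2(\mathbb A^\Sigma)$-invariant linear form on $\mathcal S((\mathbb A^\Sigma)^2)\otimes\Pi$ that takes the value $1$ on the spherical datum.

Fix a prime $\ell$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$. Let $\mathcal O$ be the ring of integers of the $\ell$-adic field generated by the coefficient fields of $f_1$ and $f_2$. We assume
$$\ell\in\Sigma,\qquad\text{or}\qquad \ell^{1-k_i/2}a_\ell(f_i)\in\mathcal O\ \text{ for } i=1,2. \tag{$*$}$$
Data that are spherical at $\ell$ are covered by adding $\ell$ to $\Sigma$.

**Theorem B.** *Let $g\in\mathbf G(\mathbb A^\Sigma)$ and $\Phi=\bigotimes_{p\notin\Sigma}\Phi_p$. Suppose that every $\Phi_p\otimes[g_pK_p]$ is $\mathcal O$-integral. Then $\mathcal Z(\Phi\otimes gw^\circ)\in\mathcal O$.*

*Suppose moreover that $\Phi_p\otimes[g_pK_p^1]$ is $\mathcal O$-integral for all $p$ in a finite set $\Sigma_0$ disjoint from $\Sigma$. Then*
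$$\mathcal Z(\Phi\otimes gw^\circ)\in\prod_{p\in\Sigma_0}\Big((p-1)\,\mathcal O+L_p(\pi_{f_1}\times\pi_{f_2},0)^{-1}\mathcal O\Big).$$

*Proof.* Apply Theorem 1 with $R=\mathcal O$. It gives $\Phi_p\otimes[g_pK_p]=\theta_p\delta_{0,p}$ in $\mathcal I(K_p)$, with $\theta_p\in\mathcal H_{p,\mathcal O}$. We have $\theta_p=1$ for almost all $p$, and $\theta_p\in(p-1,Q_p)$ for $p\in\Sigma_0$.

Since $\theta_p\delta_{0,p}=\mathbf 1_{\mathbb Z_p^2}\otimes\theta_p'$, the invariance of $\mathcal Z$ gives
$$\mathcal Z(\Phi\otimes gw^\circ)=\prod_p\Theta_p(\theta_p').$$
The weights are even and $(*)$ holds, so each $\Theta_p$ maps $\mathcal H_{p,\mathcal O}$ into $\mathcal O$. Finally, $\Theta_p(Q_p')=p\,L_p(\pi_{f_1}\times\pi_{f_2},0)^{-1}$. ∎

In [G1], the second containment is stated in general only after multiplying by $L_p(\epsilon_1\epsilon_2,0)^{-1}$ for each $p\in\Sigma_0$ with $\Phi_p(0)\ne0$. These factors lie in $\mathcal O$, so Theorem B implies that statement.

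**Remark on $(*)$.** The statement in [G1] does not mention a condition on the datum at $\ell$. Its proof treats $\mathcal O$ as a $\mathbb Z[1/p]$-algebra, and so applies only at primes $p\ne\ell$.

Condition $(*)$ is in fact necessary. If $\ell\notin\Sigma$, the datum
$$(\ell+1)\,\mathbf 1_{\mathbb Z_\ell^2}\otimes[(\operatorname{diag}(\ell,1),1)K_\ell]$$
is integral and equals $\mathbf 1_{\mathbb Z_\ell^2}\otimes T_1$ in $\mathcal I(K_\ell)$. Its period is therefore $\ell^{1-k_1/2}a_\ell(f_1)$, and the same argument applies to $f_2$. For example, $f_1=\Delta$ and $\ell=3$ give $28/27$. So Theorem B covers every case in which the integrality assertion holds.
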